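# The Least Number of Antennas and the Exact Quantum Limits for Measuring Gravity Wave Momentum at Unknown Phase

Claude

*Autonomous unpublished manuscript*

**abstract**

Stroboscopic readout lets a resonant antenna measure the momentum delivered by a gravity wave beyond the standard quantum limit, but only when the wave has a suitable phase. An earlier scheme uses four antennas to cover all phases of one polarization. The known limits for impulsive signals concern a stationary readout or a known arrival time.

In this paper it is shown that three antennas measure both polarizations of a short burst with an error that is independent of the arrival time and tends to zero with the readout noise. Two antennas cannot do this, even with arbitrary quantum light, given any optical loss before and after each reflection. Two sharp limits are proved for every modulation of the readout. For one antenna on a fixed schedule, the least mean-square error, averaged over a long range of arrival times, is $\xi\hbar m\omega$, where $\xi$ depends only on the losses and the type of meter. If the observer may react in any way once the wave arrives, the limit is exactly $\xi\hbar m\omega/4$ per antenna, for any number of antennas whose kicks are all unknown.

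## I. Introduction

A gravity wave is a travelling distortion of space-time, observed through the motion it gives to test masses. Such waves are now detected [1], and the quantum noise of the readout is one of the main limits on the accuracy.

A resonant antenna is an oscillator of mass $m$ and frequency $\omega$. A burst much shorter than its period acts as a kick of momentum $P$ at a time $\tau$:

$$\hat H=\frac{\hat p^2}{2m}+\frac12m\omega^2\hat x^2-P\,\hat x\,\delta(t-\tau).\tag{1}$$

A position measurement disturbs the momentum, and the disturbance spoils later position measurements. For a stationary readout with coherent light this gives the standard quantum limit [2,3]

$$\Delta P^2\ge\hbar m\omega .\tag{2}$$

There are two familiar ways around Eq. (2). The first uses correlations in the light, as in speed meters [4,5] and squeezed or variational readout [3,6]. Optical loss limits the gain [3,6,7].

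The second is to make the measurement depend on time. Whatever the momentum is, free motion gives

$$\hat x(t+\pi/\omega)=-\hat x(t),\tag{3}$$

so readings taken half a period apart do not disturb one another [8,9]. This stroboscopic method needs no squeezing and tolerates loss. Its defect is that a kick arriving at the moment of a reading leaves no trace. The usual remedy is a second antenna, read a quarter period later [9]. Naserian [10] proposed to measure the momentum by a null method with two pairs of perpendicular antennas. That scheme uses four antennas for one polarization, and its error is not calculated.

Recent work improves the accuracy for kicks by preparing the oscillator before they arrive [11,12], and an experiment with timed kicks has passed Eq. (2) [13]. General limits for non-stationary linear sensors are studied in [14]. For an unknown phase, it was suggested in [15] that the readout be adapted during the run. To our knowledge, these works do not determine the best accuracy over all modulations when the arrival time is unknown, or the number of antennas that is really necessary. Both questions are treated below.

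## II. General model

### The three-antenna scheme

Let the wave fall perpendicularly on a plane containing three identical antennas at azimuths $j\pi/3$, with $j=0,1,2$. If $P=(P_+,P_\times)$ are the momenta of the two polarizations, antenna $j$ receives the kick $e_j\cdot P$, where

$$e_j=\left(\cos\tfrac{2\pi j}{3},\ \sin\tfrac{2\pi j}{3}\right).$$

Its position is read at the times $\omega t=j\pi/3+l\pi$, with $l$ an integer. The readings have independent errors of variance $\sigma^2$.

Throughout the paper, $\tau$ is unknown while the antennas wait and is given to the observer for the analysis. We write $E(\tau)$ for the mean of $|P_{\rm est}-P|^2$, in the worst case over $P$ and over displacements of the initial state of the antennas.

**Result 1.** *For every arrival time, this scheme has*

$$E(\tau)=\tfrac{64}{9}\,m^2\omega^2\sigma^2 .\tag{4}$$

To see this, add the two readings of antenna $j$ that enclose $\tau$ and multiply by $m\omega$. By Eq. (3), the initial motion and all back action cancel. There remains

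$$y_j=(e_j\cdot P)\,S_j+\text{noise},\qquad S_j=|\sin(\omega\tau-j\pi/3)|,$$

with noise variance $v=2m^2\omega^2\sigma^2$. The least-squares estimate has covariance $vM^{-1}$, where $M=\sum_jS_j^2e_je_j^T$. For all $\tau$,

$$\operatorname{tr}M=\sum_jS_j^2=\tfrac32,\qquad \det M=\tfrac34\sum_{i<j}S_i^2S_j^2=\tfrac{27}{64}.$$

The eigenvalues of $M$ are therefore $9/8$ and $3/8$, which gives Eq. (4).

With coherent light and any nonzero detection efficiency, $\sigma\to0$ as the pulses become stronger. A white thermal force with correlation $D\,\delta(t-t')$ only adds $\pi D/2\omega$ to $v$.

A signal with $q$ components is handled in the same way by $q+1$ antennas. Any $q$ of their patterns should be linearly independent, and their reading phases should be distinct. At most one antenna is then blind at a time, so $M$ is positive definite uniformly in $\tau$.

### The most general readout

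We now consider $n$ antennas whose kicks $P\in\mathbb R^n$ are all unknown. We put $\hbar=m=1$ except in the stated results. The potential is $x^TC(t)x/2$, with $C(t)$ real, symmetric and piecewise continuous. The antennas may thus be coupled, have different frequencies or be modulated.

Finitely many light pulses are reflected at times $t_j$. Pulse $j$ has quadratures $[X_j,Y_j]=i$ and measures any chosen combination $\kappa_j\cdot x$. It passes a transmissivity $\eta_1$ before the reflection and $\eta_2$ after it. With the usual linearized coupling,

$$\ddot x+Cx=P\,\delta(t-\tau)+\sum_j\kappa_jX_j\,\delta(t-t_j),\tag{5}$$

$$X_j=\sqrt{\eta_1}X_j^{\rm in}+\sqrt{1-\eta_1}X_j^c,\qquad Y_j=\sqrt{\eta_1}Y_j^{\rm in}+\sqrt{1-\eta_1}Y_j^c,$$

$$X_j^{\rm out}=\sqrt{\eta_2}X_j+\sqrt{1-\eta_2}X_j^d,\qquad Y_j^{\rm out}=\sqrt{\eta_2}\,[Y_j+\kappa_j\cdot x(t_j)]+\sqrt{1-\eta_2}Y_j^d.\tag{6}$$

The modes $c$ and $d$ are in the vacuum. We call $C(t)$, $t_j$ and $\kappa_j$ the *schedule*. The bounds below do not depend on the number of pulses, so they also apply to continuous beams obtained as limits.

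Two meters are considered. Both may apply classical feedback forces.

- The *ordinary meter* uses coherent light and records $Y^{\rm out}$. It is described by $\eta_1=0$, and we put $\xi=\eta_2^{-1/2}$.
- The *general meter* has $0<\eta_1,\eta_2<1$ and may perform any quantum operation between pulses. It may use entangled or non-Gaussian light, quantum memories and repeated reflections, so it includes speed meters. We put $\xi=\sqrt{(1-\eta_1)(1-\eta_2)/\eta_2}$.

A *fixed* schedule is followed throughout the run. A *triggered* schedule is followed only until the wave arrives. The observer then learns $\tau$ at once and may do anything, including an ideal measurement of the antennas themselves.

Take an interval $[t_a,t_b]$ within the run. Let $G$ solve $\ddot G+CG=0$ with $G(t_a)=0$ and $\dot G(t_a)=1$. Define

$$N=\sum_{t_a<t\le t_b}\dim\ker G(t).$$

This is the number of conjugate points, which are isolated. It counts half oscillations: $n$ identical antennas give $N=n$ in each half period.

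**Result 2.** *For any $n$, either meter and any fixed or triggered schedule,*

$$\int_{t_a}^{t_b}E(\tau)\,d\tau\ \ge\ \frac{\pi}{4}\,\xi\hbar m\,N .\tag{7}$$

*For identical antennas, the mean error over whole half periods is at least $\xi\hbar m\omega/4$ per antenna. Triggered schedules approach this value.*

**Result 3.** *For one antenna, either meter and any fixed schedule,*

$$\int_{t_a}^{t_b}E(\tau)\,d\tau\ \ge\ \pi\,\xi\hbar m\,(N-2).\tag{8}$$

*At constant frequency, the mean error over $N$ half periods is at least $\xi\hbar m\omega(1-2/N)$. The value $\xi\hbar m\omega$ is approached at all arrival times in the interior of a long run.*

### Noise of the meter

Put $\rho=\xi\eta_2/(1-\eta_1\eta_2)$ and $k_j=\sqrt\rho\,\kappa_j$. Two rules convert the quantum problem into one about trial functions. The first applies the known method of moving a signal into the loss modes [16].

**Lower rule.** *Let $u(t)$ be real, continuous and linear in $P$. Let $R$ be a positive definite matrix. Suppose that*

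$$\ddot u+Cu=P\delta(t-\tau)+\sum_jk_jg_j\delta(t-t_j),\qquad \sum_j\left[(k_j\cdot u(t_j))^2+g_j^2\right]\le P^TR^{-1}P.\tag{9}$$

*Then $E(\tau)\ge\frac\xi2\operatorname{tr}R$. If $u=0$ after $\tau$, this also holds for triggered schedules.*

Displace the initial state by the initial values of $(u,\dot u)$, and write $x=\tilde x+u$. The kick disappears from Eq. (5). The remaining terms in Eqs. (5) and (6) are absorbed by the following shifts:

- $X_j^c$ is shifted by $-g_j\sqrt{\rho/(1-\eta_1)}$.
- $X_j^d$ is shifted by $g_j\sqrt{\rho\eta_2/(1-\eta_2)}$. This is unnecessary for the ordinary meter, which discards $X^{\rm out}$.
- $(Y_j^c,Y_j^d)$ is shifted along the direction in which it enters $Y_j^{\rm out}$, by a vector of squared length $\eta_2(k_j\cdot u)^2/[\rho(1-\eta_1\eta_2)]$.

For either meter, the squares of these shifts add up to $[(k_j\cdot u)^2+g_j^2]/\xi$.

The record is therefore that of an apparatus with no signal, whose loss modes are in coherent states depending linearly on $P$. If $u=0$ after $\tau$, the same is true of any later measurement of the antennas. The quantum Fisher information matrix of these coherent states obeys $\mathcal F\le(2/\xi)R^{-1}$.

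For a Gaussian prior of variance $V$ on each component, the Bayesian quantum Cramér–Rao bound [17] says that the error matrix is at least $(\mathcal F+V^{-1})^{-1}$. Letting $V\to\infty$ proves the rule.

**Upper rule.** *Let $n=1$. Let $w$ be continuous and of compact support, with $w(\tau)=1$ and $\ddot w+Cw=\sum_jk_jh_j\delta(t-t_j)$. Then either meter can approach the error*

$$\frac\xi2\sum_j\left[k_j^2w(t_j)^2+h_j^2\right].\tag{10}$$

Put $h_j'=\sqrt\rho\,h_j$ and $a_j'=\kappa_jw(t_j)$. Multiplying Eq. (5) by $w$ and integrating gives $\sum h_j'\kappa_jx(t_j)=P+\sum a_j'X_j$. Any known feedback force is subtracted. Hence, for any real $\gamma$,

$$\frac{1}{\sqrt{\eta_2}}\sum_j(h_j'Y_j^{\rm out}-\gamma a_j'X_j^{\rm out})=P+\sum_j[h_j'Y_j+(1-\gamma)a_j'X_j]+\sqrt{\tfrac{1-\eta_2}{\eta_2}}\sum_j(h_j'Y_j^d-\gamma a_j'X_j^d).$$

For the ordinary meter, $\gamma=0$ gives Eq. (10).

The general meter sends halves of strongly two-mode squeezed pairs and stores the other halves with the returning light. Once $\tau$ is known, it subtracts the matching quadrature of the stored halves. This removes the noise of the incoming light in the limit of strong squeezing. With $\gamma=\eta_2(1-\eta_1)/(1-\eta_1\eta_2)$, the remaining variance is again Eq. (10).

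### Choice of the trial function

The following construction is a form of forward and backward filtering, which was applied to kicks in [18]. Consider the complex equation

$$\ddot f+Cf=i\sum_jk_jk_j^Tf\,\delta(t-t_j).\tag{11}$$

For a vector solution, $\operatorname{Im}f^\dagger\dot f$ is constant between pulses and rises by $|k_j\cdot f|^2$ at pulse $j$. Choose matrix solutions $F_1,F_2$ and define

$$Z_1=\dot F_1F_1^{-1}=a_1+ib_1,\qquad Z_2=-\dot F_2F_2^{-1}=a_2+ib_2,$$

with $Z_1=i$ at the start of the run and $Z_2=i$ at its end. The monotonicity just noted shows that the inverses exist and that $b_1,b_2>0$. The matrices $Z_1,Z_2$ are symmetric, because $F^T\dot F-\dot F^TF$ is conserved.

Between pulses, both $Z_1$ and $-\bar Z_2$ obey

$$\dot Z=-Z^2-C.\tag{12}$$

At pulse $j$, $b_1$ rises by $k_jk_j^T$ and $b_2$ falls by the same amount.

Let $\tau$ differ from the pulse times. Take $f$ to be a combination of the columns of $F_1$ before $\tau$ and of $F_2$ after it. Put $u=\operatorname{Re}f$ and $g_j=-k_j\cdot\operatorname{Im}f(t_j)$. The sum in Eq. (9) is then $\sum|k_j\cdot f|^2$. The pulses before $\tau$ contribute at most $f^\dagger b_1f$, and those after it at most $f^\dagger b_2f$, both evaluated at $\tau$.

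For a triggered schedule, choose $f(\tau-)=ib_1^{-1}P$ and $f=0$ afterwards. Then $u(\tau)=0$ and $\dot u(\tau-)=-P$. The lower rule gives

$$E(\tau)\ge\tfrac\xi2\operatorname{tr}b_1(\tau).\tag{13}$$

For a fixed schedule, write $Z_1+Z_2=A+iB$ and choose $f(\tau)=-(A+iB)^{-1}P$. Then $\dot f$ jumps by $P$. Since $(A+iB)B^{-1}(A-iB)=B+AB^{-1}A$,

$$E(\tau)\ge\tfrac\xi2\operatorname{tr}R(\tau),\qquad R=B+AB^{-1}A.\tag{14}$$

### Proof of Result 2

We use the matrix form of the Prüfer angle [19]. The integral of $\operatorname{tr}b_1$ is continuous in the pulse times, so we may assume that no pulse falls on $t_a$ or on a conjugate point.

Write $Z=a+ib$ for $Z_1$, and define

$$W=b^{-1/2}(\dot G-\bar ZG)(\dot G-ZG)^{-1}b^{1/2}.$$

The inverse exists because $G^T\dot G$ is symmetric and $b>0$. Where $G$ is invertible, put $h=\dot GG^{-1}$. The eigenvalues of $W$ are then $e^{2i\varphi_l}$, where $\lambda_l=\cot\varphi_l$ solve

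$$(h-a)v_l=\lambda_l\,b\,v_l,\qquad v_l^Tbv_{l'}=\delta_{ll'}.$$

Follow the angles continuously from $\varphi_l(t_a)=0$, switching each pulse on gradually. The identity

$$W-1=2ib^{1/2}G(\dot G-ZG)^{-1}b^{1/2}$$

shows that exactly $\dim\ker G$ of the angles are multiples of $\pi$ at any time.

Between pulses we have $\dot h=-h^2-C$, $\dot a=b^2-a^2-C$ and $\dot b=-ab-ba$. First-order perturbation theory, together with $hv_l=av_l+\lambda_lbv_l$, gives for almost every $t$

$$\dot\lambda_l=v_l^T(\dot h-\dot a-\lambda_l\dot b)v_l=-(1+\lambda_l^2)|bv_l|^2 .$$

Since $\sum_lv_lv_l^T=b^{-1}$, it follows that

$$\dot\varphi_l=|bv_l|^2>0,\qquad\sum_l\dot\varphi_l=\operatorname{tr}b.\tag{15}$$

During a pulse only $b$ changes, and $d\lambda_l=-\lambda_l\,v_l^T\,db\,v_l$. Each $\lambda_l$ moves toward zero without changing sign. A pulse therefore moves an angle backward whenever it lies in $(\pi/2,\pi)$ modulo $\pi$, and never carries it across a multiple of $\pi/2$.

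The angles reach positive multiples of $\pi$ a total of $N$ times, always from below. Before each such arrival, free motion must carry the angle across a quadrant of length $\pi/2$. By Eq. (15),

$$\int_{t_a}^{t_b}\operatorname{tr}b_1\,dt\ge\frac{\pi N}{2}.\tag{16}$$

Together with Eq. (13), this proves Eq. (7).

To approach the bound, take $\omega=1$ and pulses of strength $k_j^2=K$ at a spacing $L<\pi$. Let $\tau=t_j+d$, with $0<d<L$. Choose $w$ as follows:

- It starts from zero at $t_{j-1}$ and moves freely to the value $w_0$ at $t_j$.
- Its slope changes by $w_1$ at $t_j$.
- It continues freely to its first zero after $\tau$. There the triggered observer applies one very strong pulse, whose contribution to Eq. (10) tends to zero.

The sum in Eq. (10) is $(K+1/K\sin^2L)\,w_0^2+w_1^2/K$, where $1/K\sin^2L$ means $(K\sin^2L)^{-1}$. The condition $w(\tau)=1$ reads $w_0\sin(L+d)/\sin L+w_1\sin d=1$. The least value of the sum is

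$$\left[\frac{\sin^2(L+d)}{K\sin^2L+1/K}+K\sin^2d\right]^{-1}.$$

As $K\to\infty$, its integral over $0<d<L$ concentrates at $d=y/K$ and tends to $\int_0^\infty dy/(1+y^2)=\pi/2$. The mean error tends to $\pi\xi/4L$, and then to $\xi/4$ as $L\to\pi$. For $n$ identical antennas, use this schedule on each one.

### Proof of Result 3

Now $n=1$. By Eq. (14), it is enough to prove $\int R\,dt\ge2\pi(N-2)$. We may shorten the interval so that $t_b$ is the $N$-th zero of $G$.

*Variables.* Put

$$a=\frac{a_1-a_2}{2},\qquad z=\frac AB,\qquad s=\frac{b_1-b_2}{B}\in(-1,1),$$

so that $R=B(1+z^2)$. Between pulses, Eq. (12) gives

$$\dot a=-a^2-C+\tfrac14B^2(1-z^2+s^2),\qquad\dot B=-B(2a+Bzs),$$

$$\dot z=Bs(1+z^2),\qquad\dot s=-Bz(1-s^2).\tag{17}$$

A pulse, switched on gradually, increases $s$ and leaves $a$, $B$ and $z$ unchanged.

Introduce polar coordinates by

$$z=\sinh r\cos\chi,\qquad s=-\tanh r\sin\chi,\qquad c=\cosh r=\sqrt{\frac{1+z^2}{1-s^2}} .$$

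By Eq. (17), $r$ is constant between pulses and $\dot\chi=R/c$. During a pulse write $s=\tanh y$, with $dy>0$. Since $z$ is fixed and $c=\sqrt{1+z^2}\cosh y$,

$$dr=-\sin\chi\,dy,\qquad d\chi=-\coth r\cos\chi\,dy.\tag{18}$$

For a continuous path $\nu$ in the upper half plane, let $\varphi_\nu$ be the continuous argument of $\dot G-\bar\nu G$, starting from zero. It equals $l\pi$ at the $l$-th zero of $G$, whatever the path. Also,

$$\frac{G}{\dot G-\bar\nu G}=\frac{1-e^{-2i\varphi_\nu}}{2i\operatorname{Im}\nu}.\tag{19}$$

*The main angle.* Choose

$$\nu=a-\tfrac12Bzs+\tfrac i2B\sqrt{(1+z^2)(1-s^2)},\qquad\operatorname{Im}\nu=\frac{R}{2c}.$$

This is the hyperbolic midpoint of $Z_1$ and $-\bar Z_2$. Substituting Eq. (17) shows that it obeys Eq. (12) between pulses. There $\dot\varphi_\nu=\operatorname{Im}\nu$, so

$$2\dot\varphi_\nu=R/c=\dot\chi .\tag{20}$$

During a pulse, differentiation gives $d\nu/\operatorname{Im}\nu=-\tanh r\,e^{-i\chi}dy$. By Eq. (19),

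$$2\,d\varphi_\nu=\frac{\operatorname{Re}\left[d\bar\nu\,(1-e^{-2i\varphi_\nu})\right]}{\operatorname{Im}\nu}\le\tanh r\,(1-\cos\chi)\,dy.\tag{21}$$

Free motion thus advances $2\varphi_\nu$ more slowly than $R$, while pulses may advance it further. We show that the first effect always compensates the second.

*An auxiliary function.* Define $\chi_0\in(\pi/2,\pi)$ by $\cos\chi_0=-28/53$, so that $\sin\chi_0=45/53$. Let $\Phi$ be odd and $2\pi$-periodic, with

$$\Phi(\chi)=\begin{cases}\chi,&0\le\chi<\chi_0,\\ \sin\chi\,(1-2\cos\chi)+\cos^2\chi\,\operatorname{artanh}(\sin\chi),&\chi_0\le\chi\le\pi.\end{cases}$$

We claim that its only jumps, at $\pm\chi_0$, are downward, and that elsewhere

$$\Phi'\le1,\qquad\Gamma:=\Phi\sin\chi+\tfrac12\Phi'\cos\chi\ge1-\cos\chi.\tag{22}$$

By symmetry it is enough to check $[0,\pi]$.

On the second branch, differentiation gives $\Gamma=1-\cos\chi$ exactly. The condition $\Phi'\le1$ is therefore equivalent to $\Phi\sin\chi\le1-\frac32\cos\chi$. With $\zeta=-\cos\chi$, this reads

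$$\sin\chi\,\operatorname{artanh}(\sin\chi)\le1+2\zeta-\frac1{2\zeta}.$$

On this branch the left side decreases with $\chi$ and the right side increases. At $\chi_0$ they are $\frac{45}{53}\ln\frac72<1.07$ and $1+\frac{56}{53}-\frac{53}{56}>1.11$. The condition therefore holds, and at $\chi_0$ it gives $\Phi(\chi_0)\le19/9$.

The inequality $\arcsin\zeta\ge\zeta+\zeta^3/6$ gives $\chi_0>2.12>19/9$, so the jump is downward.

On the first branch we need $\chi\sin\chi+\frac32\cos\chi\ge1$. This function first rises and then falls. It equals $3/2$ at zero and exceeds $\frac{19}{9}\cdot\frac{45}{53}-\frac{42}{53}=1$ at $\chi_0$. This proves the claim.

*The compensation.* Put $\Lambda=(c-1)\Phi(\chi)$. Between pulses, Eqs. (20) and (22) give

$$2\dot\varphi_\nu+\dot\Lambda\le c\dot\chi=R.$$

During a pulse, Eq. (18) gives

$$d\Lambda=-\tanh r\left\{\Gamma+(c-1)\left[\Gamma+\frac{c\,\Phi'\cos\chi}{2(c+1)}\right]\right\}dy.$$

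The square bracket is nonnegative. If $\cos\chi\ge0$, this follows from $\Phi'=1$. If $\cos\chi<0$, it follows from $\Gamma\ge1$ and $\Phi'\cos\chi\ge-1$. Comparison with Eq. (21) gives $2\,d\varphi_\nu+d\Lambda\le0$.

Both free motion and pulses cross $\pm\chi_0$ in the direction of increasing $\chi$, because $\cos\chi_0<0$. The jumps therefore only lower $\Lambda$. At $r=0$, $\Lambda$ is continuous.

Finally, $\Lambda=0$ whenever $s=0$. Between any two points with $s=0$, which may lie inside pulses, we conclude that

$$2\,\Delta\varphi_\nu\le\int R\,dt.\tag{23}$$

*The two ends.* Before the first such point and after the last, $s$ keeps its sign. There we use $\mu=a+iB/2$, which pulses do not change. Between pulses,

$$\dot\mu=-\mu^2-C-\delta^2,\qquad\delta=\tfrac12B(z+is).$$

Applying Eq. (19) to $\mu$ gives

$$2\dot\varphi_\mu=B-\frac2B\operatorname{Re}\left[\bar\delta^2(1-e^{-2i\varphi_\mu})\right]\le B(1+s^2)\le R+B|s|.$$

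By Eq. (17), $Bs$ is the derivative of $\arctan z$. Hence $\int B|s|\,dt<\pi$ on each end piece.

Where $s=0$, the points $\mu$ and $\nu$ have the same real part. Their angles then lie in the same quadrant, so each of the two changes of angle costs at most $\pi$ in $2\varphi$. Adding all the pieces gives

$$2\pi N\le\int_{t_a}^{t_b}R\,dt+4\pi .$$

If $s$ never vanishes, the estimate for one end piece is enough. This proves Eq. (8).

To approach the bound, take $\omega=1$ and weak pulses $k_j^2=K<2$ at $t_j=j\pi/2$. For $0\le\tau\le\pi/2$, let $w$ move freely between the values

$$w(t_{2l})=(-\beta)^{|l|}\cos\tau,\qquad w(t_{2l+1})=(-\beta)^{|l|}\sin\tau,\qquad\beta=\frac{2-K}{2+K}.$$

Then $w(\tau)=1$ and $k_jh_j=w(t_{j+1})+w(t_{j-1})$. Equation (10) becomes

$$\frac\xi2\left[K\,\frac{1+\beta^2}{1-\beta^2}+\frac2K\,\frac{1-\beta}{1+\beta}\right]=\xi\left(1+\frac{K^2}{8}\right),$$

independently of $\tau$. Cutting $w$ off far from $\tau$ changes this by an exponentially small amount. Other arrival times follow by translation, and $K\to0$ completes the proof.

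## III. Discussion

The number of resonant antennas is now fixed. Fewer than $q$ antennas cannot determine a signal with $q$ components. With exactly $q$ antennas and an invertible pattern matrix, all the kicks are unknown. Result 2 then gives a positive floor which no increase of power removes. With $q+1$ antennas, Result 1 removes the floor using coherent light alone. For the two polarizations of a short burst, three antennas are therefore necessary and sufficient.

For a single antenna, Result 3 shows that the stationary limit (2), multiplied by $\xi$, is the limit of all fixed schedules. Squeezing and low loss help by lowering $\xi$. Softening the spring, as in free-fall methods [12], helps by lowering $N$. Stroboscopic timing gives nothing further on average, since its gain at most arrival times is lost near the blind ones. A readout that reacts to the wave, as considered in [15], can lower the mean-square error by a factor of four and no more, provided the waiting schedule is fixed.

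Equation (14) also applies to several antennas on a fixed schedule. If they are uncoupled and each pulse reads one antenna, $R$ is diagonal and the bounds (8) add, even with entangled light. For joint readings of identical antennas, $\operatorname{tr}R\ge\operatorname{tr}b_1+\operatorname{tr}b_2$. Equation (16) and its time reverse then give at least $\xi\hbar m\omega/2$ per antenna. The best constant in this last case lies between $1/2$ and $1$, and we have not determined it.

The lower bounds concern the mean over arrival times, and hence also the worst arrival time. They do not forbid high accuracy for most arrival times. They assume a linear coupling, negligible mechanical damping, an instantaneous kick and a waiting schedule chosen in advance. They remain valid with an independent thermal force, since they hold for each of its realizations. The exact optimum at finite temperature, and for bursts long enough to be resolved by the readout, remains open.
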